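\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\jobs{\mathcal J}
\newcommand\machines{\mathcal M}
\newcommand\LP{\mathrm{LP}}
\newcommand\Top{\mathrm{Top}}
\newcommand\E{\mathbb E}
\newcommand\Release{\textsc{Release}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A Quasi-Polynomial $1.81$-Approximation for All Symmetric Norms in the Restricted Assignment Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jansen and Rohwedder showed that the makespan in the Restricted Assignment Problem can be approximated within $11/6+\epsilon$ in quasi-polynomial time. We strengthen this from the makespan to the whole load vector, with a smaller ratio. In quasi-polynomial time we compute a single allocation that is within a factor $(5+\sqrt5)/4+\epsilon\approx 1.809$ of optimal for every monotone symmetric norm at once. The best published ratio for such a simultaneous guarantee is $2$.
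\end{abstract}

\section{Introduction}
In \textsc{Restricted Assignment} every job $j\in\jobs$ has a size $p_j>0$ and a non-empty set $\Gamma(j)\subseteq\machines$ of feasible machines. An allocation $\sigma$ sends each job to a feasible machine, and the load of a machine is the total size of its jobs. The classical objective is the makespan, the largest load. For it, Lenstra, Shmoys, and Tardos~\cite{LST} gave a $2$-approximation and showed that ratios below $3/2$ are NP-hard. Svensson~\cite{Sve} bounded the integrality gap of the configuration LP by $33/17$. Jansen and Rohwedder~\cite{JR} lowered this to $11/6$ and obtained an $(11/6+\epsilon)$-approximation in quasi-polynomial time. A recent account~\cite{SST} still lists this as the best known result.

The factor $2$, however, comes with a much stronger guarantee. Azar, Epstein, Richter, and Woeginger~\cite{AERW} compute one allocation that is a $2$-approximation for all $\ell_p$ norms of the load vector, and their argument extends to all monotone symmetric norms. For one norm given in advance, the ratio $2+\epsilon$ is known even on unrelated machines~\cite{IS}. For a fixed $\ell_p$ norm there are ratios below $2$, but they tend to $2$ as $p$ grows~\cite{KMPS}. The local search algorithms of~\cite{Sve,JR} control only the largest load.

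We show that local search can control all loads at once. Let $\Top_k(\sigma)$ be the sum of the $k$ largest loads and let $n=|\jobs|+|\machines|$. In time $n^{O(1/\epsilon\cdot\log n)}$, times a polynomial in the input length, we find an allocation $\sigma$ with
\[
 \Top_k(\sigma)\le\Big(\frac{5+\sqrt5}{4}+\epsilon\Big)\Top_k(\sigma^*)
 \qquad\text{for all $k$ and all allocations $\sigma^*$.}
\]
The same ratio follows for every monotone symmetric norm (Theorem~\ref{thm:main}). The case $k=1$ implies the main theorem of~\cite{JR}. If the guarantee is required only for $k\ge\eta|\machines|$, with $\eta>0$ fixed, the running time is polynomial. We do not obtain polynomial time for all $k$, and we do not close the gap to the lower bound $3/2$.

We first give a local search for a single load threshold. It also works when no allocation stays below that threshold. We then run it on a decreasing sequence of thresholds and combine the resulting bounds.

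\paragraph*{Comparison to related algorithms}
Our local search builds on~\cite{JR} and hence on~\cite{Sve}. From~\cite{JR} we take repelled jobs, capped weights, leaps along chains of huge jobs together with the rule that protects them, and the removal of big blockers in increasing order of size. We also take from there the idea of paying for a closed machine with private targets of its small jobs. Bounding the depth by geometric growth goes back to Pol\'a\v cek and Svensson~\cite{PS}. The role of the LP constraints on small jobs is stressed in~\cite{JRgraph}. Reducing norms to the sums $\Top_k$ is standard~\cite{GM,CS}.

Three ingredients differ from these works. First, the search consults a primal LP solution. It ignores a move whenever the LP mass of that move is already paid for by jobs that cannot leave the machine. This lowers the ratio below $11/6$. Second, the LP may overload machines at a cost, and the search reduces the overload of the allocation to about that cost. Third, the cost is chosen so that the bounds for different thresholds form a differential inequality. Its solution compares the sums $\Top_k$ with no further loss beyond $\epsilon$.

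\paragraph*{Notation}
We write $S_i=\sigma^{-1}(i)$, $p(S)=\sum_{j\in S}p_j$, and $y^+=\max\{y,0\}$. Fix rationals $0<\epsilon\le 1/100$ and $(1+\sqrt5)/4\le R\le0.81$, and put
\[
 U=1+R+\epsilon,\qquad \theta=3R-2,\qquad a=R(1+R).
\]
Then $4R^2\ge 2R+1$, $\theta>0.427$, $a>1.463$, and $(2R-1)/\theta<1.448$. Until Section~\ref{sec:all} we assume that $p_j\le1$ for all jobs. The \emph{weight} of a job is $w_j=\min\{p_j,R\}$, and $w(S)=\sum_{j\in S}w_j$.

\paragraph*{Configuration LP}
We use a variant of the configuration LP~\cite{BS} in which large configurations are permitted but have a cost.

\begin{lemma}\label{lem:lp}
In polynomial time one can compute, for each machine $i$, the distribution of a random set $C_i\subseteq\{j:i\in\Gamma(j)\}$ with the following properties.
\begin{enumerate}
\item $\sum_i\Pr[j\in C_i]=1$ for every job $j$.
\item Each set $C$ in the support is labelled either \emph{regular}, with $p(C)\le1$ and cost $c(C)=0$, or \emph{irregular}, with $w(C)\ge R$ and cost $c(C)=a\,w(C)-1>0$.
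\item For every allocation $\sigma^*$, with job sets $S_i^*$,
\[
 \LP:=\sum_i\E\,c(C_i)\le\sum_{i:\,p(S_i^*)>1-\epsilon}\big(a\,w(S_i^*)-1\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Round the sizes up to multiples of $\epsilon/n$, and call a set regular if its rounded size is at most $1$. Any other set has $p(C)>1-\epsilon$ and hence $w(C)\ge R$. Note that $aR>1$.

The subsets for machine $i$ are the paths in a layered graph that takes or skips one job per layer. A node records the rounded size so far, or that it has exceeded $1$. Use two copies of this graph. The first is free of cost and accepts only regular sets. The second accepts only irregular sets, charges $aw_j$ for taking $j$, and charges $-1$ at the end. Send one unit of flow per machine, require each job to be taken to a total extent of $1$, and minimize the cost. This LP has polynomial size, and every allocation is feasible for it. A path decomposition of an optimal solution gives the distributions.
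\end{proof}

For irregular $C$ and $1\le\mu\le(2R-1)/\theta$ we have
\begin{equation}\label{eq:irr}
 \mu\big((1+\epsilon)w(C)-R\big)\le c(C).
\end{equation}
Indeed, at $w(C)=R$ this reads $\mu\epsilon R\le aR-1$, which holds, and the slopes satisfy $\mu(1+\epsilon)\le a$. Taking $\mu=1$, we see that every set in the support satisfies
\begin{equation}\label{eq:all}
 w(C)\le 1+c(C)\qquad\text{and}\qquad(1+\epsilon)w(C)\le1+\epsilon+c(C).
\end{equation}

\section{Local search for one threshold}\label{sec:one}
Call a machine \emph{bad} if $p(S_i)>U$ and \emph{good} otherwise. A bad machine has $w(S_i)\ge R\,p(S_i)>1+\epsilon$. Fix an integer $1\le k_0\le|\machines|$. Starting from an arbitrary allocation, we will move jobs until
\begin{equation}\label{eq:goal}
 \sum_{i\text{ bad}}\big(w(S_i)-1-\epsilon\big)\le(1+\epsilon)\LP+\epsilon k_0 .
\end{equation}

\subsection{Algorithm}
A job is \emph{light} if $p_j\le2R-1$, \emph{medium} if $2R-1<p_j\le R$, and \emph{huge} if $p_j>R$. Medium and huge jobs are called \emph{heavy}. A regular set contains at most one heavy job.

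\begin{definition}[Fitting, relays]
A job $j$ \emph{fits} on a machine $i\in\Gamma(j)\setminus\{\sigma(j)\}$ if
\begin{enumerate}
\item $i$ holds no huge job and $p(S_i)+p_j\le U$, or
\item $i$ holds exactly one huge job, $j$ is not huge, and the non-huge load of $i$ plus $p_j$ is at most $R+\epsilon$.
\end{enumerate}
A \emph{relay} is a machine with exactly one huge job and non-huge load at most $R+\epsilon$.
\end{definition}

We only make moves that fit, so the machine receiving a job is good after the move. A relay remains a relay until its huge job leaves, and at that moment any job that is feasible for it fits. The following bounds are immediate from the definition.
\begin{itemize}
\item[(W1)] If $i$ holds a huge job and is not a relay, then $w(S_i)\ge2R$.
\item[(W2)] If a light job $q$ does not fit on $i$, then $w(S_i)\ge\min\{2R,\,2R+\epsilon-p_q\}\ge1+\epsilon$.
\item[(W3)] If a medium job does not fit on $i$ and $i$ is not a relay, then $w(S_i)\ge1+\epsilon$.
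\end{itemize}

\paragraph*{Repelled jobs}
A \emph{context} $X$ specifies for every machine $i$ a set $X_i$ of jobs that $i$ \emph{repels}. Some machines are declared \emph{closed} and repel all jobs. The others are \emph{open}. With respect to $X$ and the current allocation we use the following terms.
\begin{itemize}
\item A job is \emph{active} if its own machine repels it.
\item A non-huge job $j$ is \emph{stuck} if all machines of $\Gamma(j)\setminus\{\sigma(j)\}$ repel it.
\item A \emph{request} is a pair $(j,i)$ with $j$ active, $i\in\Gamma(j)$, and $j\notin X_i$.
\item A move of $j$ to $i$ is \emph{allowed} if $j$ fits on $i$ and $j\notin X_i$.
\end{itemize}
For an open machine $i$, let $A_i$ be the set of active non-huge jobs on $i$, and let $Z_i$ be the set of jobs on $i$ that are stuck but not active.

\begin{definition}[Dismissed jobs]
A huge job $j$ is \emph{dismissed} at the open machine $i$ if
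\begin{align}
 &p(Z_i)+p(A_i)+p_j>U,\quad\text{or}\tag{D1}\\
 &(1+\epsilon)\,\E\,w(\{j'\in C_i:p_{j'}\ge p_j\})\le\E\,p(Z_i\setminus C_i).\tag{D2}
\end{align}
The set of these jobs is $D_i$.
\end{definition}

If a job is dismissed at $i$, then so is every job at least as large. An inactive job that makes an allowed move is neither active nor stuck, before or after the move. Hence \emph{such a move does not change the active jobs, the stuck jobs, their positions, the requests, or the sets $D_i$.}

\paragraph*{Claims}
The recursive procedure $\Release(X)$ makes allowed moves until an active job has moved. It maintains three successive enlargements $Y$, $Y'$, $Y''$ of $X$. The context $Y$ records leaps and is built in Step~1 below. The other two are determined by a list of \emph{full claims} and a list of \emph{partial claims}. A claim on machine $i$ gives some light jobs on $i$ a \emph{target} machine. Such a job is \emph{waiting} until it leaves $i$.

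The context $Y'$ arises from $Y$ by closing
\begin{itemize}
\item every machine that has a $Y$-request by a non-huge job, and
\item the machine of every full claim and the targets of its waiting jobs.
\end{itemize}
For a machine $i$ that has a $Y$-request by a huge job, let $j_i$ be a smallest such job. We call $i$ a \emph{candidate} if $i$ is open in $Y'$ and $j_i$ is not dismissed at $i$ in $Y'$. For a candidate, using the sets $Z_i,A_i$ of $Y'$, put
\[
 K_i=Z_i\cup A_i,\qquad t_i=U-p_{j_i}-p(K_i)\ge0,\qquad\bar t_i=\max\{t_i,\theta\}.
\]
The non-huge jobs on $i$ outside $K_i$ are \emph{movable}. A movable job of size greater than $\bar t_i$ is \emph{obstructing}.

\begin{description}
\item[(full)] A full claim may be placed on a candidate that holds a $Y'$-active job or has no obstructing job. Each light movable job $q$ gets a target in $\Gamma(q)\setminus\{i\}$ that does not repel it in the current $Y'$.
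\item[(partial)] A partial claim may be placed on a candidate that is open in $Y''$, has no partial claim in the list, and has no light obstructing job that is stuck in $Y''$. Each light obstructing job $q$ gets a target in $\Gamma(q)\setminus\{i\}$ that does not repel it in the current $Y''$.
\end{description}
For a partial claim on $i$, let $s_i$ be the size of the currently smallest obstructing job, and put
\[
 u_i=\max\{s_i,2R-1\},\qquad I_i=\{j\in\jobs\setminus K_i:\bar t_i<p_j\le u_i\},\qquad\delta_i=u_i-s_i .
\]
We call $\delta_i$ the \emph{debt} of the claim. The context $Y''$ arises from $Y'$ as follows: for each partial claim, $i$ repels $I_i$, and the targets of the waiting jobs are closed.

\paragraph*{Description of the algorithm}
As long as \eqref{eq:goal} fails, we call $\Release(X)$ for the context in which the bad machines are closed and the others repel nothing.

The call $\Release(X)$ starts with $Y=X$ and empty lists. Both lists are emptied whenever $Y$ grows. The list of partial claims is also emptied whenever a full claim is added or a $Y'$-active job moves. The call repeats the following round.
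\begin{enumerate}
\item While there is a $Y$-request $(j,i)$ with $j$ heavy and $i$ a relay, do the following. Let $h$ be the huge job on $i$. If $h\notin Y_i$, set $\mathrm{pred}(h)=j$. Add $j$ and $h$ to $Y_i$.
\item If $j$ fits on $i$ for some $Y$-request $(j,i)$, move it there and \emph{finish}.
\item Add full claims, one at a time, as long as possible. If a waiting job of a full claim fits on its target, move it there and start a new round.
\item Add partial claims, one at a time, as long as possible. If a waiting job of a partial claim fits on its target, move it there and start a new round.
\item Call $\Release(Y'')$. If the last job it moved was $Y$-active, \emph{finish}.
\end{enumerate}
To \emph{finish}, let $j$ be the $Y$-active job that has just moved. While $j$ was not $X$-active, move $\mathrm{pred}(j)$ to the machine that $j$ has left and replace $j$ by $\mathrm{pred}(j)$. Then return.

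\subsection{Analysis}
\begin{lemma}\label{lem:inv}
Every call $\Release(X)$ has the following properties.
\begin{enumerate}
\item[(a)] All its moves are allowed by $X$, and it returns right after the first move of an $X$-active job.
\item[(b)] When Step~4 is reached, every candidate has an obstructing job and holds no $Y'$-active job. While a partial claim on $i$ is in the list, $i$ remains a candidate, $K_i$ and $t_i$ are constant, no job of $I_i$ enters $i$, and $I_i$ does not shrink.
\item[(c)] No job enters the machine of a full claim. The sets of machines closed by different claims are disjoint. They are also disjoint from the machines closed in $Y$ or because of a non-huge request.
\item[(d)] In each of $Y,Y',Y''$, an open machine $i$ repels a set of the form $H_i\cup I_i$. Here $H_i$ consists of the heavy jobs added in Step~1 of this or an enclosing call, and $I_i$ is empty or stems from a single partial claim. If $H_i\neq\emptyset$, then $i$ is a relay and its huge job is the only member of $H_i$ on $i$.
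\end{enumerate}
\end{lemma}
\begin{proof}
We argue by induction over the execution.

(a) A move in Step~3 is a move of a $Y$-inactive job allowed by $Y$. The same holds in Step~4 with $Y'$ in place of $Y$. Moves in Step~5 are allowed by $Y''$. So no $Y$-active job moves before the move that triggers the finish.

A $Y$-active job $h$ that is not $X$-active is the huge job of a relay $i$. The job $\mathrm{pred}(h)$ became active before $h$ did and is not repelled by $i$ in $X$. It fits on $i$ once $h$ has left. Thus the finish consists of allowed moves and ends with an $X$-active job.

(b) The first statement holds because no further full claim can be added. While the list of partial claims is kept, $Y'$ is constant and only $Y'$-inactive jobs move, by allowed moves. Hence the candidates and their $K_i$ and $t_i$ do not change.

The recursive call moves no job of $I_i$ to $i$. Suppose that $i$ is the target of a waiting job $q$ of another partial claim. That claim is the later one, since $i$ was open when it received its own. So $q$ was not repelled by $i$. As $q$ is light, this means $p_q\le\bar t_i$. Thus no job of $I_i$ enters $i$, and consequently $u_i$ cannot decrease.

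(c) A claim closes only machines that are open when it is placed. Afterwards the set it closes can only shrink. The machines with a non-huge request do not change while $Y$ is constant. Jobs enter a closed machine only as waiting jobs of the claim that closed it, and the machine of a full claim is not one of its targets.

(d) A partial claim is placed only on a machine without active jobs, and it makes a job there active. So no nested call places a second one on that machine. In Step~1, the job $j$ is not on $i$ and cannot enter $i$ before the finish. The job $h$ stays on $i$ until then, so $i$ remains a relay.
\end{proof}

\begin{lemma}\label{lem:rounds}
Every call has $O(n^8)$ rounds.
\end{lemma}
\begin{proof}
The context $Y$ grows at most $n^2$ times. While it is constant, it happens $O(n^2)$ times that a full claim is added or a job leaves the machine of a full claim. Between such events $Y'$ is constant, and at most $n$ moves of $Y'$-active jobs occur, since no allowed move makes a job active.

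Between these moves the list of partial claims is kept. By Lemma~\ref{lem:inv}(b), it then happens $O(n^2)$ times that a partial claim is added or a job of some $I_i$ leaves $i$. Between those events $Y''$ is constant, and each round decreases the number of $Y''$-active jobs.
\end{proof}

It remains to bound the recursion depth. We first show that closed machines carry enough weight.

\begin{lemma}\label{lem:closed}
Whenever Step~5 is reached, the sum of $w(S_i)-1-\epsilon$ over the machines closed in $Y''$ but not in $X$ is at least the total debt of the partial claims of this call.
\end{lemma}
\begin{proof}
At this point no $Y$-request fits, no heavy $Y$-request points to a relay, and no waiting job fits on its target. By (W2) and (W3), all targets and all machines with a non-huge request have weight at least $1+\epsilon$. By Lemma~\ref{lem:inv}(c) we may treat the claims separately.

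If a partial claim has positive debt, then its smallest obstructing job is light and waiting. By (W2), the target of that job has weight at least $2R+\epsilon-s_i=1+\epsilon+\delta_i$.

Now consider a full claim on $i$, with $K_i$, $t_i$, and the movable jobs taken at the time it was placed. If $i$ holds a huge job, then $w(S_i)\ge2R\ge 1+\epsilon$ by (W1). Otherwise $w(S_i)=p(S_i)>U-p_{j_i}\ge R+\epsilon$. Since $t_i\ge0$, a movable job remains on $i$. Let $q$ be a smallest one. We claim that
\[
 p(S_i)-p_q\ge2-2R+\epsilon .
\]
There are three cases.
\begin{itemize}
\item If two movable jobs remain, the left side is at least $p(S_i)/2>R/2\ge2-2R+\epsilon$.
\item If $i$ held an active job when the claim was placed, that job is $Y$-active and is still there. By Lemma~\ref{lem:inv}(d), its size exceeds $\theta\ge2-2R+\epsilon$.
\item Otherwise $S_i\subseteq K_i\cup\{q\}$, so $p_q>t_i$. As $q$ was not obstructing, $p_q\le\theta$. The left side then exceeds $R+\epsilon-\theta=2-2R+\epsilon$.
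\end{itemize}
If $q$ is medium, the claim gives $w(S_i)>1+\epsilon$. If $q$ is light, then by (W2) the machine $i$ and the target of $q$ have total weight at least $\min\{3R,\,2+2\epsilon\}=2+2\epsilon$.
\end{proof}

Next we consider open machines. In passing from $X$ to $Y$, $Y'$, and $Y''$, a machine that remains open loses no job from $Z_i$ or $A_i$. This is because Step~1 activates only huge jobs, and $I_i$ avoids $K_i$. Hence $D_i$ only grows as well.

For sets $D,Z$ of jobs write
\[
 d_{D,Z}(C)=(1+\epsilon)\,w(C\cap D)-p(Z\setminus C).
\]

\begin{lemma}\label{lem:open}
Let $i$ be open in the context $Y$ of some call, and let $F_i$ be the set of active jobs on $i$. Let $\delta_i$ be the debt of the partial claim that an enclosing call has on $i$, or $0$ if there is none. Then
\[
 \E\big[w(C_i\cap(Y_i\setminus D_i))+d_{D_i,Z_i}(C_i)\big]\le w(F_i)+\delta_i+\E\,c(C_i).
\]
\end{lemma}
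\begin{proof}
We drop the index $i$ from $H,I,A,Z,D,t,\bar t,u$. Let $r=R$ if $H\ne\emptyset$ and $r=0$ otherwise. Then $w(F_i)=r+p(A)$, and $w(C\cap H)\le r$ for regular $C$.

Let $D'\subseteq D$ and $Z'\subseteq Z$. The set $Z'$ is disjoint from $Y_i\cup D$, and its jobs have $w_j=p_j$. Hence every $C$ satisfies
\begin{equation}\label{eq:crude}
 w(C\cap(Y_i\setminus D))+d_{D',Z'}(C)\le(1+\epsilon)w(C)-p(Z').
\end{equation}
If $C$ is regular and contains a huge job $j$, then $p(Z'\setminus C)\ge p(Z')+p_j-1$. Therefore
\begin{equation}\label{eq:huge}
 d_{D',Z'}(C)\le U-p_j-p(Z').
\end{equation}

\emph{Case 1: there is no partial claim on $i$.} Then $I=A=\emptyset$. Suppose that $D$ is empty or its smallest job satisfies (D2). Then $\E\,d_{D,Z}(C_i)\le0$. Moreover $w(C\cap H)\le r+c(C)$ for all $C$, using \eqref{eq:irr} for irregular sets. This gives the lemma.

Otherwise all jobs of $D$ satisfy (D1), and $p(Z)>R$. For regular $C$ we have $d_{D,Z}(C)\le0$ by \eqref{eq:huge}. For irregular $C$, the left side of \eqref{eq:crude} with $(D',Z')=(D,Z)$ is at most $c(C)$ by \eqref{eq:irr}. Again the lemma follows.

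\emph{Case 2: there is a partial claim on $i$.} Let $Z^0=K_i\subseteq Z$, and let $D^0$ be the set of jobs of size at least $p_{j_i}$. Here $K_i$, $j_i$, and $s_i$ belong to the call that placed the claim. Put $h=d_{D^0,Z^0}$. We know that
\[
 \E\,h(C_i)>0,\qquad p(Z^0)=U-p_{j_i}-t\ge R-\bar t,\qquad p(A)\ge s_i>t .
\]
The first inequality holds because $j_i$ failed (D2) in that call. The last two facts give $D^0\subseteq D$.

If the smallest job of $D$ satisfies (D1), let $(D',Z')=(D,Z)$. Otherwise it satisfies (D2), so that $\E\,d_{D,Z}(C_i)\le0$, and we let $(D',Z')=(D^0,Z^0)$. Write $d=d_{D',Z'}$. In both cases
\[
 \E\,d_{D,Z}(C_i)\le\E\,d(C_i),\qquad D^0\subseteq D',\qquad Z^0\subseteq Z',
\]
and $p(Z')+p(A)+p_j>U$ for all $j\in D'$.

Let $\mu=\max\{1,(2R-1)/\bar t\,\}$. Then $\mu\bar t\le u$, and $\mu$ is admissible in \eqref{eq:irr}. Since $\E\,h(C_i)>0$ and $\max\{u,p(A)\}\le p(A)+\delta_i$, it suffices to prove for every $C$ that
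\[
 w(C\cap(Y_i\setminus D))+d(C)+(\mu-1)h(C)\le r+\max\{u,p(A)\}+c(C).
\]
For irregular $C$, \eqref{eq:crude} and \eqref{eq:irr} bound the left side by
\[
 \mu\big((1+\epsilon)w(C)-p(Z^0)\big)\le c(C)+\mu\bar t\le c(C)+u .
\]
For regular $C$ it remains to show that
\[
 g:=w(C\cap I)+d(C)+(\mu-1)h(C)\le\max\{u,p(A)\}.
\]
Since $\theta+R>1$, a regular set with a huge job contains no job of $I$. We distinguish four cases.
\begin{itemize}
\item $C$ contains a job of $D^0$. Then $d(C)\le h(C)\le t$ by \eqref{eq:huge}, so $g\le\mu t\le u$.
\item $C$ contains a job of $D'\setminus D^0$. Then $h(C)\le0$, and $d(C)<p(A)$ by \eqref{eq:huge}.
\item $C$ contains no job of $D'$ and at most one job of $I$. Then $g\le u$.
\item $C$ contains at least two jobs of $I$. Let $v=p(C\cap I)>2\bar t$. Then $\bar t<1/2$, and $C$ has no huge job. Moreover $d(C)\le h(C)\le1-v-p(Z^0)\le1-v-R+\bar t$. As $\mu\ge1$, we get
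\[
 g\le v-\mu(v+R-\bar t-1)\le2\bar t-\frac{2R-1}{\bar t}\,(\bar t+R-1).
\]
The right side is at most $2R-1\le u$ if
\begin{equation}\label{eq:key}
 2\bar t^{\,2}-(4R-2)\bar t+(2R-1)(1-R)\le0 .
\end{equation}
This expression is convex in $\bar t\in[\theta,1/2]$. At $\theta$ it equals $(1-R)(3-4R)<0$. At $1/2$ it equals $(1+2R-4R^2)/2\le0$.\qedhere
\end{itemize}
\end{proof}

Inequality \eqref{eq:key} at $\bar t=1/2$ is the source of the constant $(1+\sqrt5)/4$.

\begin{lemma}\label{lem:depth}
The recursion depth is at most $\log_{1+\epsilon}(2+|\machines|/k_0)$.
\end{lemma}
\begin{proof}
Give the pair $(j,i)$ the mass $w_j\Pr[j\in C_i]$. Call the pair \emph{settled} in a context if $i$ is closed or $j\in D_i$, and let $\Phi$ be the total mass of the settled pairs. By \eqref{eq:all}, $\Phi\le|\machines|+\LP$. The value $\Phi(X)$ is constant during $\Release(X)$ until its last move.

Consider a call that reaches Step~5, and let $f$ be the mass of the $Y$-requests that are not settled in $Y$. We first show that
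\begin{equation}\label{eq:grow}
 \Phi(Y'')\ge\Phi(Y)+f\qquad\text{and}\qquad\Phi(Y)\ge\Phi(X).
\end{equation}
Settled pairs stay settled, so it suffices to check that every $Y$-request $(j,i)$ is settled in $Y''$. Assume that $i$ is open in $Y''$. Then $j$ is huge. If $i$ is not a candidate, then $j_i$ is dismissed already in $Y'$. If $i$ is a candidate, then it has a partial claim or an obstructing job that is stuck in $Y''$. Either way, some obstructing job is active or stuck in $Y''$, and $j_i$ satisfies (D1). As $p_j\ge p_{j_i}$, the job $j$ is dismissed in all cases.

Next we bound $f$ from below. Let $V$ be the set of jobs that are active or stuck in $Y$. Then $w(V)=\sum_i\E\,w(C_i\cap V)$. If $i$ is open, each job $j\in C_i\cap V$ lies in $Y_i\cup D_i\cup Z_i$, or else $(j,i)$ is an unsettled request. Hence
\begin{multline*}
 f\ge\sum_{i\text{ closed}}\big(w(S_i)-\E\,w(C_i)\big)\\
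 +\sum_{i\text{ open}}\big(w(F_i)+\E\,p(Z_i\setminus C_i)-\E\,w(C_i\cap(Y_i\cup D_i))\big).
\end{multline*}
Apply \eqref{eq:all} to the closed machines and Lemma~\ref{lem:open} to the open ones. This gives
\[
 f\ge\epsilon\,\Phi(Y)+\sum_{i\text{ closed}}\big(w(S_i)-1-\epsilon\big)-\sum_{i\text{ open}}\delta_i-\LP .
\]
Each closed machine is bad or was closed by exactly one enclosing call, and by Lemma~\ref{lem:inv}(a) its jobs have not changed since that call entered Step~5. By Lemma~\ref{lem:closed}, the machines closed by enclosing calls pay for all debts. Since \eqref{eq:goal} fails, the bad machines contribute more than $(1+\epsilon)\LP+\epsilon k_0$. Therefore
\[
 f\ge\epsilon\,\big(\Phi(Y)+\LP+k_0\big).
\]
By \eqref{eq:grow}, the quantity $\Phi+\LP+k_0$ grows by a factor of at least $1+\epsilon$ from each call to its child. It always lies between $\LP+k_0$ and $|\machines|+2\,\LP+k_0$.
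\end{proof}

Every outermost call decreases the number of jobs on bad machines, so there are at most $n$ such calls. With Lemmas~\ref{lem:rounds} and~\ref{lem:depth} we obtain the result of this section.

\begin{theorem}\label{thm:one}
Let $p_j\le1$ for all jobs. From any allocation one can reach an allocation satisfying \eqref{eq:goal} by a sequence of moves, each of which leaves the receiving machine with load at most $U$. The running time is $n^{O(1/\epsilon\cdot\log(2|\machines|/k_0))}$ times a polynomial in the input length.
\end{theorem}

\section{All norms at once}\label{sec:all}
We now allow arbitrary job sizes. For a threshold $T>0$ define the scaled and truncated sizes and weights
\[
 p^T_j=\min\{p_j/T,1\},\qquad w^T_j=\min\{p_j/T,R\}.
\]
Both are non-increasing in $T$.

\subsection{Algorithm}
Let $p_{\min}$ be the smallest job size. The \emph{grid} consists of the numbers $p_{\min}(1-\epsilon)^{-r}$ for $r=0,1,2,\dotsc$. Start with any allocation. For each grid point $T<p(\jobs)$, in \emph{decreasing} order, apply Theorem~\ref{thm:one} with the sizes $p^T$ to the current allocation. The number of phases is polynomial in $1/\epsilon$ and the input length. Let $\sigma$ be the final allocation.

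\subsection{Analysis}
Fix any allocation $\sigma^*$, with job sets $S_i^*$ and loads $\ell_i^*=p(S_i^*)$.

\begin{lemma}\label{lem:grid}
For every grid point $T$, the final allocation satisfies
\[
 \sum_{i:\,p^T(S_i)>U}\big(w^T(S_i)-1-\epsilon\big)\le(1+\epsilon)\sum_{i:\,\ell^*_i>(1-\epsilon)T}\big(a\,w^T(S^*_i)-1\big)+\epsilon k_0 .
\]
\end{lemma}
\begin{proof}
All terms on both sides are positive. For $T\ge p(\jobs)$ the left side is empty. Otherwise the inequality holds at the end of phase $T$, by Theorem~\ref{thm:one} and Lemma~\ref{lem:lp}. A machine that receives a job in a later phase $T'<T$ has $p^T(S_i)\le p^{T'}(S_i)\le U$ after the move. So the left side never increases again.
\end{proof}

\begin{lemma}\label{lem:top}
Let $\alpha=(1+R+2\epsilon)/(1-\epsilon)^2$. For every $k_0\le k\le|\machines|$,
\[
 \Top_k(\sigma)\le(1+\epsilon)\,\alpha\,\Top_k(\sigma^*).
\]
\end{lemma}
\begin{proof}
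Let $\tau$ be the $k$-th largest load of $\sigma^*$. If $\tau=0$, then $\Top_k(\sigma^*)=p(\jobs)$ and we are done. So assume that $\tau\ge p_{\min}$. Put $y_i=\frac1\alpha\sum_{j\in S_i}\min\{p_j,\tau\}$ and
\[
 G(s)=\sum_i(y_i-s)^+,\qquad E(s)=\sum_i(\ell_i^*-s)^+,\qquad P(s)=\sum_j(p_j-s)^+ .
\]
Then $\Top_k(\sigma^*)=k\tau+E(\tau)$ and
\begin{equation}\label{eq:topk}
 \Top_k(\sigma)\le\alpha\big(k\tau+G(\tau)\big)+P(\tau).
\end{equation}

Let $s\ge\tau$, and choose a grid point $T$ with $s/(1-\epsilon)\le T\le s/(1-\epsilon)^2$. Then $p^T(S_i)\ge(1+R+2\epsilon)\,y_i/s$. If $y_i>s$, it follows that $p^T(S_i)>U$ and
\[
 w^T(S_i)\ge R\,p^T(S_i)\ge a\,y_i/s+\epsilon .
\]
On the other side, $\ell_i^*>(1-\epsilon)T$ implies $\ell_i^*>s$. Also $w^T\le w^s$, and $a\,w^s(S_i^*)>1$ whenever $\ell^*_i>s$. Lemma~\ref{lem:grid}, multiplied by $s$, therefore gives
\[
 \sum_{i:\,y_i>s}(ay_i-s)\le(1+\epsilon)\sum_{i:\,\ell_i^*>s}\Big(a\sum_{j\in S_i^*}\min\{p_j,Rs\}-s\Big)+\epsilon k_0s .
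\]
A job with $p_j>s$ lies on a machine with $\ell_i^*>s$, and it satisfies
\[
 aRs\le ap_j-(ap_j-s)/\alpha .
\]
Indeed, the right side increases with $p_j$. At $p_j=s$ the inequality follows from $\alpha\ge1+R$ and $aR^2\le1$. Hence
\begin{multline}\label{eq:ode}
 \sum_{i:\,y_i>s}(ay_i-s)\\
 \le(1+\epsilon)\Big(\sum_{i:\,\ell_i^*>s}(a\ell_i^*-s)-\frac1\alpha\sum_{j:\,p_j>s}(ap_j-s)\Big)+\epsilon k_0s .
\end{multline}

Consider the linear operator $\mathcal L\varphi(s)=a\varphi(s)-(a-1)s\varphi'(s)$. It maps $(y-s)^+$ to $ay-s$ for $s<y$ and to $0$ for $s>y$. It maps the function $s$ to itself. So \eqref{eq:ode} says that the continuous, piecewise linear function
\[
 \Delta(s)=G(s)-(1+\epsilon)\big(E(s)-P(s)/\alpha\big)-\epsilon k_0s
\]
satisfies $\mathcal L\Delta(s)\le0$ for all but finitely many $s\ge\tau$. With $\beta=a/(a-1)>1$ we get
\[
 \frac{d}{ds}\big(s^{-\beta}\Delta(s)\big)=-\frac{s^{-\beta-1}}{a-1}\,\mathcal L\Delta(s)\ge0 .
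\]
Since $s^{-\beta}\Delta(s)\to0$ as $s\to\infty$, we conclude that $\Delta(\tau)\le0$. Inserting this into \eqref{eq:topk} and using $k_0\le k$ gives
\[
 \Top_k(\sigma)\le\alpha\big(k\tau+(1+\epsilon)E(\tau)+\epsilon k\tau\big)=(1+\epsilon)\,\alpha\,\Top_k(\sigma^*).\qedhere
\]
\end{proof}

To pass to norms we use the Ky Fan dominance principle~\cite[Chapter~IV]{Bha}. Let $x,y$ be non-negative vectors such that, for every $k$, the sum of the $k$ largest entries of $x$ is at most that of $y$. Then $\|x\|\le\|y\|$ for every monotone symmetric norm. Choosing $R$ within $\epsilon$ of $(1+\sqrt5)/4$ and scaling $\epsilon$ by a constant, we arrive at the main result.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ and every integer $1\le k_0\le|\machines|$ there is a deterministic algorithm for \textsc{Restricted Assignment} that finds an allocation $\sigma$ with
\[
 \Top_k(\sigma)\le\Big(\frac{5+\sqrt5}{4}+\epsilon\Big)\min_{\sigma^*}\Top_k(\sigma^*)\qquad\text{for all }k_0\le k\le|\machines|.
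\]
Its running time is $n^{O(1/\epsilon\cdot\log(2|\machines|/k_0))}$ times a polynomial in the input length. For $k_0=1$, the allocation $\sigma$ is a $\big((5+\sqrt5)/4+\epsilon\big)$-approximation for all monotone symmetric norms simultaneously, including the makespan.
\end{theorem}

\end{document}
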